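# Degree three invariants detect decomposability in degree 8 and quadratic descent in degree 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an arbitrary field, we prove that a central simple algebra of degree 8 and exponent 2 is a tensor product of quaternion algebras if and only if its invariant $\Delta$ vanishes. This holds if and only if $\mathrm{CH}^2$ of its Severi–Brauer variety is torsion free. In particular, an indecomposable algebra of this type stays indecomposable over every extension of odd degree. We also extend the cohomological descent criterion for biquaternion algebras to all algebras of degree 4, over any quadratic extension.

## 1. Introduction

Let $F$ be a field of any characteristic. Write $H^3(F)=H^3(F,\mathbb Q/\mathbb Z(2))$, as in [GMS]. Its 2-torsion subgroup is $H^3(F,\mathbb Z/2)$ if $\operatorname{char}F\ne2$, and the Kato–Milne group $H^3_2(F)$ if $\operatorname{char}F=2$. For $\lambda\in F^\times$ and $a\in\operatorname{Br}F$ there is a cup product $(\lambda)\cdot a\in H^3(F)$.

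### Known results

Let $K/F$ be a quadratic field extension, and let $B$ be a biquaternion $K$-algebra with trivial corestriction. Such a $B$ is the centralizer of $K$ in a central simple $F$-algebra $A$ of degree 8 with $2[A]=0$. There is an invariant
$$\delta_{K/F}(B)\in H^3(F)\big/\bigl(N_{K/F}(K^\times)\cdot[A]\bigr)$$
that vanishes exactly when $B$ descends to $F$. Equivalently, it vanishes exactly when $A$ has a quaternion subalgebra *containing the prescribed field $K$*. This is due to:

- Barry [B] in characteristic not 2;
- Barry–Chapman–Laghribi [BCL] for separable extensions in characteristic 2;
- Laghribi–Lorenz [LL] and Quéguiner-Mathieu–Tignol [QT1] for inseparable extensions.

The image of $\delta_{K/F}(B)$ in $H^3(F)/(F^\times\cdot[A])$ does not depend on $K$. It is the invariant $\Delta(A)$, defined by Garibaldi–Parimala–Tignol [GPT, §11] in characteristic not 2 and in [QT1] in characteristic 2. For this comparison see [B, Remark 4.3] and [QT1].

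It is known that $\Delta(A)=0$ if $A$ is decomposable. It is also known that $\Delta(A)\neq0$ for generic algebras and for certain explicit ones [B, MNZ, QT1]. The conjecture that $\Delta(A)\ne0$ for *every* indecomposable $A$ is recorded in the introduction of [BCL]. The introduction of [QT1] (October 2026) still describes this as unknown.

### New results

We prove that conjecture. This removes the prescribed subfield from the criterion above.

**Theorem A.** *Let $A$ be a central simple algebra of degree 8 over any field $F$, with $2[A]=0$. The following are equivalent:*

1. *$A$ is a tensor product of three quaternion algebras;*
2. *$\mathrm{CH}^2(\mathrm{SB}(A))$ is torsion free;*
3. *$\Delta(A)=0$.*

The implications (1)⇒(2)⇒(3) follow from results of Karpenko and Peyre. The new implication is (3)⇒(1).

We also remove the hypotheses on exponent and corestriction from the descent criterion. Call a central simple $K$-algebra $B$ of degree 4 *admissible* if $[B]=a_K$ for some $a\in\operatorname{Br}F$ with $\operatorname{ind}(2a)\le2$.

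**Theorem B.** *Let $K/F$ be any quadratic field extension, separable or not. Every admissible $B$ has an invariant*
$$\delta_{K/F}(B)\in H^3(F)\big/\bigl(N_{K/F}(K^\times)\cdot a\bigr),$$
*which is killed by 2 and equals the earlier invariant when $2a=0$. A central simple $K$-algebra $B$ of degree 4 descends to $F$ if and only if it is admissible and $\delta_{K/F}(B)=0$.*

The earlier descent theorems are the case $2a=0$. Theorem B also covers algebras of exponent 4, and biquaternion algebras with nontrivial corestriction.

**Corollary C.** *Let $A$ be an indecomposable algebra of degree 8 and exponent 2 over $F$.*

1. *$A_L$ is indecomposable for every extension $L/F$ of odd degree.*
2. *$\mathrm{CH}^2(\mathrm{SB}(A))_{\rm tors}\cong\mathbb Z/2$.*
3. *$A$ stays indecomposable over some extension of cohomological 2-dimension 3.*

Part 3 is [B, Theorem 1.3] and [BCL, Theorem 4.1] with their hypothesis on the Chow group removed.

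**Corollary D.** *Let $K/F$ be quadratic, let $L/F$ have odd degree, and let $B$ be a central simple $K$-algebra of degree 4. If $B_{KL}$ descends to $L$, then $B$ descends to $F$.*

The proof of Theorem A uses the subgroup $\mathrm{SL}_8/\mu_2$ of $E_7$. If $\Delta(A)=0$, then $A$ comes from a torsor under this subgroup that becomes trivial in $E_7$. The subgroup has an open orbit on the flag variety of $E_7$, and a rational point of the twisted orbit gives a quaternion subalgebra of $A$.

The use of open orbits in Galois cohomology follows Rost (see [Ga, §3]). The use of an exceptional group is suggested by the relation between $\mathrm{PGSp}_8$ and $E_6$ in [GPT]. Section 3 adapts the classical Cayley transforms and $\theta$-split tori of symmetric spaces. We work there over $\mathbb Z$ in order to include characteristic 2.

## 2. Results used

The following hold in every characteristic.

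**(R1) The Rost invariant** ([GMS, Part II]; [Gi] for twisting). An absolutely almost simple simply connected group $G$ has an invariant $r_G:H^1(F,G)\to H^3(F)$.

- It is compatible with homomorphisms of Rost multiplier 1.
- If $z$ is a cocycle and $\tau_z:H^1(F,G_z)\to H^1(F,G)$ is the twisting bijection, then $r_G(\tau_z\eta)=r_G(z)+r_{G_z}(\eta)$.
- If $2[A]=0$, the invariant on $H^1(F,\mathrm{SL}_1(A))=F^\times/\operatorname{Nrd}A^\times$ is $\lambda\mapsto(\lambda)\cdot[A]$.
- For split $\mathrm{Spin}_{12}$ it is the only nonzero normalized invariant with values in $H^3$. It therefore equals the invariant $e_3$ of the associated quadratic form.

**(R2)** [Ga, Theorem 0.1]. The Rost invariant of the split simply connected group of type $E_7$ has trivial kernel. As explained in the introduction of [Ga], this includes characteristics 2 and 3, by [Gi].

**(R3)** [P, Theorem 2.1]. For $X=\mathrm{SB}(A)$,
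$$\ker\bigl(H^3(F)\to H^3(F(X))\bigr)\big/\bigl(F^\times\cdot[A]\bigr)\cong\mathrm{CH}^2(X)_{\rm tors}.$$
In particular, the right side depends only on $[A]$.

**(R4)** [Ka, Propositions 5.1 and 5.3]. For a division algebra of exponent 2, this torsion group has order at most 2. It is zero if the algebra is decomposable.

**(R5)** [GPT], [QT1, §1]. Algebras of degree 8 with symplectic involution, that is, $\mathrm{PGSp}_8$-torsors, have a normalized invariant $\Delta(A,\sigma)\in H^3(F)$. It satisfies
$$\Delta(A,\operatorname{Int}(w)\circ\sigma)=\Delta(A,\sigma)+(\operatorname{Nrp}_\sigma w)\cdot[A]$$
for units $w\in\operatorname{Symd}(\sigma)$. By definition, $\Delta(A)$ is the class of $\Delta(A,\sigma)$ modulo $F^\times\cdot[A]$.

**(R6)** [M, main theorem and §4]. Consider the group of normalized invariants of $\mathrm{PGSp}_8$ over $F$ with values in $H^3$. Its quotient by the invariants $(A,\sigma)\mapsto(c)\cdot[A]$, with $c\in F^\times$, has order at most 2.

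We also use Albert's theorem that an algebra of degree 4 and exponent dividing 2 is a biquaternion algebra [KMRT, (16.1)].

## 3. An open orbit on the flag variety of $E_7$

Let $\Omega=\mathbb F_2^3$, and let $(e_v)_{v\in\Omega}$ be an orthonormal basis of $\mathbb R^8$. In the hyperplane of coordinate sum zero, the root system $E_7$ is $\Phi=\Phi_0\sqcup\Phi_1$, where
$$\Phi_0=\{e_v-e_w: v\ne w\},\qquad \Phi_1=\Bigl\{\tfrac12\sum_v\epsilon_ve_v:\ \epsilon_v=\pm1,\ \sum_v\epsilon_v=0\Bigr\}.$$
The lattice $\mathbb Z\Phi_0$ has index 2 in $\mathbb Z\Phi$, and $\Phi_1$ lies in the nontrivial coset.

Let $G$ be the simply connected Chevalley group scheme over $\mathbb Z$ with split maximal torus $T$ and root system $\Phi$. Identifying roots with coroots, the cocharacter lattice of $T$ is $\mathbb Z\Phi$. Let $H\subset G$ be the closed reductive subgroup scheme with maximal torus $T$ and roots $\Phi_0$. Its root datum shows that $H=\mathrm{SL}_8/\mu_2$. Let $\pi:H\to\mathrm{PGL}_8$ be the natural map. Rows and columns are indexed by $\Omega$, and $\pi(T)$ is the diagonal torus.

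For each of the seven nonzero linear forms $\ell$ on $\Omega$, put
$$\alpha_\ell=\tfrac12\sum_v(-1)^{\ell(v)}e_v\in\Phi_1 .$$
These roots form an orthogonal basis of the hyperplane. We also number them $\alpha_1,\dots,\alpha_7$. The corresponding homomorphisms $f_i:\mathrm{SL}_2\to G$ have commuting images, because $\alpha_i\pm\alpha_j$ is not a root for $i\ne j$.

Call a root $\beta$ positive if the first nonzero term of $(\beta,\alpha_1),\dots,(\beta,\alpha_7)$ is positive. Let $P\supset T$ be the corresponding Borel subgroup, and let $Y=G/P$. Put
$$u_i(t)=f_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad c=\prod_{i=1}^7u_i(1),\qquad y=cP\in Y(\mathbb Z).$$
Let $S\subset H$ be the scheme-theoretic stabilizer of $y$.

**Lemma 1.** *Over every field, the $H$-orbit of $y$ is open in $Y$. The scheme $S$ is flat over $\mathbb Z$.*

*Proof.* Work first over an algebraically closed field. Let $U\cong\mathbb G_a^7$ be the product of the images of the $u_i$. Gothic letters denote Lie algebras. We claim that
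$$\operatorname{Ad}(c^{-1})\mathfrak h+\mathfrak u+\mathfrak p=\mathfrak g.\tag{1}$$

Let $\mathfrak g_i^\pm$ be spanned by the Chevalley root vectors $E_\beta$ such that $(\beta,\alpha_j)=0$ for $j<i$ and $(\beta,\alpha_i)=\pm1$. Put $\mathfrak g_i=\mathfrak g_i^+\oplus\mathfrak g_i^-$. Then
$$\mathfrak g=\mathfrak p\oplus\mathfrak u\oplus\bigoplus_i\mathfrak g_i^-,\qquad \mathfrak g_i^+\subset\mathfrak p .$$

The roots of $\mathfrak g_i$ come in pairs $\beta,\ \beta-\alpha_i$ with $E_\beta\in\mathfrak g_i^+$. Exactly one member of each pair lies in $\Phi_0$, since $\alpha_i\in\Phi_1$. The element $u_i(-1)$ sends $E_\beta$ to $E_\beta\pm E_{\beta-\alpha_i}$ and fixes $E_{\beta-\alpha_i}$. Hence
$$\operatorname{Ad}(u_i(-1))(\mathfrak h\cap\mathfrak g_i)+\mathfrak g_i^+=\mathfrak g_i .$$
For $j<i$, the element $u_j(-1)$ acts trivially on $\mathfrak g_i$. For $j>i$ it preserves both $\mathfrak g_i^+$ and $\mathfrak g_i^-$, because subtracting $\alpha_j$ does not change the first $i$ inner products. Therefore $\operatorname{Ad}(c^{-1})(\mathfrak h\cap\mathfrak g_i)+\mathfrak g_i^+=\mathfrak g_i$. This proves (1).

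By (1), the map $H\times U\to Y$, $(h,u)\mapsto huP$, has surjective differential at $(1,c)$. So it is dominant. The $T$-conjugates of $c$ are dense in $U$, because the $\alpha_i$ are linearly independent. Since $T\subset H\cap P$, the orbit $Hy$ is dense, and therefore open.

An orbit map is flat onto its orbit. Thus the morphism $H\to Y$, $h\mapsto hy$, is flat on every fibre over $\operatorname{Spec}\mathbb Z$. As $H$ is flat over $\mathbb Z$, this morphism is flat by the fibrewise criterion (EGA IV, 11.3.10). Its base change along $y$ is $S\to\operatorname{Spec}\mathbb Z$. ∎

**Lemma 2.** *There is a unital subalgebra $M\cong M_2(\mathbb Z)$ of $M_8(\mathbb Z)$ that is stable under the group scheme $S$, acting through $\pi$.*

*Proof. Step 1: $S(\mathbb C)$ is commutative.* Choose $t\in T(\mathbb C)$ with $\beta(t)=1$ for $\beta\in\Phi_0$ and $\beta(t)=-1$ for $\beta\in\Phi_1$. Then $t$ is central in $H(\mathbb C)$. So $S(\mathbb C)$ fixes both $y=cP$ and $ty=c^{-1}P$. Put
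$$m=\begin{pmatrix}1&-1/2\\1&1/2\end{pmatrix},\quad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad g=\prod_if_i(m),\quad n=\prod_if_i(w).$$
The first columns of $m$ and $mw$ are proportional to $(1,1)$ and $(1,-1)$. Hence $cP=gP$ and $c^{-1}P=gnP$. The element $n$ represents the product of the seven reflections $s_{\alpha_i}$, which is $-1$. So $P\cap nPn^{-1}=T$, and $S(\mathbb C)\subset gT(\mathbb C)g^{-1}$.

*Step 2: two elements of $S(\mathbb Z)$.* Fix $0\ne v_0\in\Omega$, and let $J$ be the set of the four forms $\ell$ with $\ell(v_0)=1$. Then
$$\sum_{\ell\in J}\alpha_\ell=2\gamma,\qquad\text{where }\gamma=e_0-e_{v_0}.\tag{2}$$
Fix $\ell_0\in J$ and define elements of $G(\mathbb Z)$ by
$$z=f_{\ell_0}(-I)=\alpha_{\ell_0}^\vee(-1),\qquad x=\gamma^\vee(-1)\prod_{\ell\in J}f_\ell(w).$$
The element $z$ lies in $T$ and commutes with $c$, so $z\in S(\mathbb Z)$.

By (2), $\gamma^\vee(-1)=\prod_{\ell\in J}\alpha_\ell^\vee(\sqrt{-1})$ in $G(\mathbb C)$. Hence
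$$x=\prod_{\ell\in J}f_\ell\begin{pmatrix}0&\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix}.$$
This matrix preserves the line through $(1,1)$, so $x$ fixes $y$. Also $x^2=\prod_{\ell\in J}\alpha_\ell^\vee(-1)=1$, by (2).

The element $x$ normalizes $T$ and represents $\prod_{\ell\in J}s_{\alpha_\ell}$. This product is the permutation $e_v\mapsto e_{v+v_0}$, since both send each $\alpha_\ell$ to $(-1)^{\ell(v_0)}\alpha_\ell$. It therefore lies in the Weyl group of $H$, so $x\in H(\mathbb C)$. As $S$ is closed in $G$, we get $x\in S(\mathbb Z)$.

*Step 3: the subalgebra.* We have $\mathrm{PGL}_8(\mathbb Z)=\mathrm{GL}_8(\mathbb Z)/\{\pm1\}$. The element $\pi(z)$ is represented by $Z=\operatorname{diag}((-1)^{\ell_0(v)})$. The element $\pi(x)$ is represented by a signed permutation matrix $X$ with underlying permutation $v\mapsto v+v_0$ and with $X^2=\pm1$.

The idempotent $p=(1+Z)/2$ has integer entries, and $XpX^{-1}=1-p$. So $p,\ 1-p,\ Xp,\ pX^{-1}$ are matrix units. They span a unital subalgebra $M\cong M_2(\mathbb Z)$, which is a direct summand of the $\mathbb Z$-module $M_8(\mathbb Z)$. Its stabilizer $N\subset H$ is therefore a closed subgroup scheme.

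By Step 1, every element of $S(\mathbb C)$ commutes with $x$ and $z$. It thus sends $X$ and $Z$ to scalar multiples of themselves. These two matrices generate $M\otimes\mathbb C$, so $S(\mathbb C)\subset N(\mathbb C)$. The group scheme $S_{\mathbb C}$ is reduced, and $\mathbb Z[S]\to\mathbb C[S]$ is injective by Lemma 1. Hence the equations of $N$ vanish on $S$, that is, $S\subset N$. ∎

**Proposition 3.** *Let $F$ be any field, and let $\xi\in H^1(F,H)$ have trivial image in $H^1(F,G)$. Then the algebra $A$ of degree 8 defined by $\pi_*\xi$ is a tensor product of three quaternion algebras.*

*Proof.* If $F$ is finite then $A$ is split, so assume $F$ is infinite. Let $O\cong H_F/S_F$ be the open orbit in $Y_F$. By Lemma 2, the rule $hy\mapsto\pi(h)(M)$ defines an $H_F$-equivariant morphism
$$O\to\operatorname{Gr}(4,M_8(F))$$
to the Grassmannian of 4-dimensional subspaces. Twisting by a cocycle representing $\xi$ gives a morphism $O_\xi\to\operatorname{Gr}(4,A)$, where $O_\xi$ is a nonempty open subset of $Y_\xi$.

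Since $\xi$ is trivial in $G$, we have $Y_\xi\cong Y_F$, which is a rational variety. So $O_\xi$ has an $F$-point. Its image is a subspace $Q\subset A$ that becomes conjugate to $M\otimes\bar F$ over $\bar F$. Thus $Q$ is a quaternion subalgebra, and $A=Q\otimes C_A(Q)$.

The class of $A$ lifts to $\mathrm{SL}_8/\mu_2$, so $2[A]=0$. Hence $C_A(Q)$ has degree 4 and exponent dividing 2, and Albert's theorem applies. ∎

## 4. Proofs of Theorem A and Corollary C

**(1)⇒(2).** The division algebra Brauer equivalent to $A$ either has degree at most 2 or is decomposable. (In degree 4 this is Albert's theorem.) In the first case its Severi–Brauer variety has $\mathrm{CH}^2=0$. In the second case (R4) applies. By (R3), the torsion subgroup depends only on $[A]$.

**(2)⇒(3).** Choose a symplectic involution $\sigma$ on $A$. Over $F(\mathrm{SB}(A))$ the pair $(A,\sigma)$ becomes the split one, so $\Delta(A,\sigma)$ vanishes there. By (R3), $\Delta(A,\sigma)\in F^\times\cdot[A]$.

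**(3)⇒(1).** Composing $r_G$ with the inclusions
$$\mathrm{PGSp}_8=\mathrm{Sp}_8/\mu_2\subset H\subset G$$
gives a normalized invariant $R$ of $\mathrm{PGSp}_8$ over $F$.

The invariant $\Delta(\cdot,\cdot)$ is nonzero in the quotient group of (R6), because it depends on the involution. Indeed, let $Q$ be a generic quaternion algebra and $t$ a further indeterminate. By (R5), the involutions on $M_4(Q)$ adjoint to $\langle1,1,1,1\rangle$ and $\langle1,1,1,t\rangle$ have invariants differing by $(t)\cdot[Q]\ne0$. So (R6) gives $\epsilon\in\{0,1\}$ and $c_0\in F^\times$ such that
$$R(A,\sigma)=\epsilon\,\Delta(A,\sigma)+(c_0)\cdot[A]$$
for all $(A,\sigma)$.

Now suppose $\Delta(A)=0$. Choose $\sigma$, and let $\zeta$ be a cocycle with values in $H$ obtained from $(A,\sigma)$. The last formula shows that $r_G(\zeta)=(\lambda)\cdot[A]$ for some $\lambda\in F^\times$.

Twisting $\mathrm{SL}_8\to H\to G$ by $\zeta$ gives
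$$\mathrm{SL}_1(A)\to H_\zeta\to G_\zeta .$$
The composite has Rost multiplier 1, since over a separable closure it sends coroots to coroots. Let $\xi\in H^1(F,H)$ be the image of the class of $\lambda$ under
$$H^1(F,\mathrm{SL}_1(A))\to H^1(F,H_\zeta)\xrightarrow{\ \tau_\zeta\ }H^1(F,H).$$
The map $\mathrm{SL}_1(A)\to\mathrm{PGL}_1(A)$ factors through $\mathrm{GL}_1(A)$. By Hilbert's Theorem 90, $\pi_*\xi$ is therefore still the class of $A$. By (R1),
$$r_G(\xi)=r_G(\zeta)+(\lambda)\cdot[A]=2(\lambda)\cdot[A]=0 .$$
By (R2), $\xi$ is trivial in $H^1(F,G)$. Proposition 3 now gives (1). ∎

**Proof of Corollary C.** Suppose that $[L:F]=d$ is odd and $A_L$ decomposes. By Albert's theorem, $A_L$ is a product of three quaternion algebras. So $\Delta(A,\sigma)_L=(\lambda)\cdot[A_L]$ for some $\lambda\in L^\times$. Since $\Delta(A,\sigma)$ is 2-torsion, corestriction gives
$$\Delta(A,\sigma)=d\,\Delta(A,\sigma)=(N_{L/F}\lambda)\cdot[A].$$
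Thus $A$ decomposes by Theorem A, which proves part 1.

Part 2 follows from Theorem A and (R4). By [B, Theorem 1.3] and [BCL, Theorem 4.1], the conclusion of part 3 holds whenever $\mathrm{CH}^2(\mathrm{SB}(A))_{\rm tors}\ne0$. So part 3 follows from part 2. ∎

## 5. Descent in degree 4

Fix a quadratic field extension $K/F$ with norm $N$, and a nonzero $F$-linear map $s:K\to F$ with $s(1)=0$. We follow Barry's idea of transferring an Albert form, using forms over a quaternion algebra in place of ordinary forms.

### 5.1. Forms over a quaternion algebra

Let $Q$ be a quaternion $F$-algebra with its canonical involution. For a sesquilinear form $k$ on $Q^n$, put $k^*(v,w)=\overline{k(w,v)}$.

By a *form* on $Q^n$ we mean a nonsingular generalized quadratic form. This is a class of sesquilinear forms $k$ modulo those of the shape $m+m^*$, such that $k-k^*$ is nonsingular. In characteristic not 2 it is just a nonsingular skew-hermitian form. A *Lagrangian* is a submodule of half the dimension on which the class restricts to zero. A form is hyperbolic exactly when it has a Lagrangian.

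Similarity classes of forms on $Q^n$ correspond to isomorphism classes of quadratic pairs on $M_n(Q)$ [ET, QT2]. So forms have discriminants and Clifford algebras. Applying $\mathrm{id}_Q\otimes s$ to a form $\chi$ on $Q_K^n$ gives a form $s_*\chi$ on $Q^{2n}$.

A splitting of $Q$ identifies forms on $Q^n$ with ordinary nonsingular quadratic forms of dimension $2n$, by Morita equivalence. This is compatible with scalar extension, scaling, Lagrangians and $s_*$.

We use three further results, valid in every characteristic.

**(Q1)** [KMRT, §15.D]. Algebras $B$ of degree 4, up to isomorphism or anti-isomorphism, correspond bijectively to algebras of degree 6 with a quadratic pair of trivial discriminant. The algebra of degree 6 has Brauer class $2[B]$, and its Clifford algebra is $B\times B^{\rm op}$.

**(Q2)** [KMRT, (9.12)]. Let a form on $Q^n$, with $n$ even, have trivial discriminant and Clifford algebra $C_+\times C_-$. Then $2[C_\pm]=0$ and $[C_+]+[C_-]=[Q]$.

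**(Q3)** [BD]; see also [QT2]. A form over $Q$ that becomes hyperbolic over $F(\mathrm{SB}(Q))$ is hyperbolic.

### 5.2. The invariant

The first lemma is the known computation for Albert forms. We include its proof. Recall that $e_2:I_q^2/I_q^3\to{}_2\!\operatorname{Br}$ is an isomorphism and that $e_3:I^3_q\to H^3$ has kernel $I_q^4$ [EKM, §16].

**Lemma 4.** *Let $a\in\operatorname{Br}F$ with $2a=0$, and let $\varphi\in I_q^2K$ satisfy $e_2(\varphi)=a_K$. Then $s_*\varphi\in I_q^3F$, and for $\lambda\in K^\times$,*
$$e_3(s_*(\lambda\varphi))=e_3(s_*\varphi)+(N\lambda)\cdot a .$$

*Proof.* Choose $q\in I_q^2F$ with $e_2(q)=a$, so that $\varphi\equiv q_K \bmod I_q^3K$. We have $s_*(q_K)=0$, and $s_*I_q^nK\subset I_q^nF$ by [EKM, §34]. This gives the first claim.

Modulo $I_q^4F$, Frobenius reciprocity gives
$$s_*\varphi-s_*(\lambda\varphi)\equiv s_*(\langle1,-\lambda\rangle\, q_K)=s_*\langle-\lambda\rangle\cdot q .$$
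The binary bilinear form $s_*\langle-\lambda\rangle$ has determinant $-N\lambda$. So it is congruent to $\langle1,-N\lambda\rangle$ modulo $I^2F$, and the formula follows. ∎

Let $B$ be admissible, with $[B]=a_K$ and $2a=[Q]$ for a quaternion algebra $Q$. Put
$$D=N(K^\times)\cdot a\subset H^3(F),\qquad E=F(\mathrm{SB}(Q)).$$
Two choices of $a$ differ by the class of a quaternion algebra containing $K$. Every $N\lambda$ is a reduced norm from that algebra. So neither $Q$ nor $D$ depends on the choice of $a$. Since $\mathrm{CH}^2$ of a conic is zero, (R3) gives
$$\ker\bigl(H^3(F)\to H^3(E)\bigr)=F^\times\cdot[Q]=F^{\times2}\cdot a\subset D.\tag{3}$$

By (Q1) there is a form $\varphi$ on $Q_K^3$ with Clifford algebra $B\times B^{\rm op}$, unique up to similarity. Put $\psi=s_*\varphi$. Over $KE$, the form $\varphi$ becomes an Albert form of $B_{KE}$. By Lemma 4, applied to $KE/E$, the form $\psi_E$ is a 12-dimensional form in $I_q^3E$.

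**Lemma 5.** *There is $\theta\in H^3(F)$ with $\theta_E=e_3(\psi_E)$.*

*Proof.* Since $F$ is algebraically closed in $E$, the discriminant of $\psi$ is trivial. Its two Clifford components split over $E$, so their classes lie in $\{0,[Q]\}$. By (Q2) they are $0$ and $[Q]$. The same holds for the hyperbolic form $\psi_0$ on $Q^6$.

Match the components accordingly. Then $\psi$ defines a class in $H^1(F,\mathrm{PGO}^+(\psi_0))$. Its image in $H^2(F,\mu_2\times\mu_2)$ records the differences of the Clifford components, and so is zero. The class therefore lifts to some $\eta\in H^1(F,\mathrm{Spin}(\psi_0))$.

Let $\theta$ be the Rost invariant of $\eta$. Over $E$ the group $\mathrm{Spin}(\psi_0)$ is split, and $\eta_E$ defines a quadratic form similar to $\psi_E$. By (R1), $\theta_E=e_3(\psi_E)$. ∎

**Definition.** $\delta_{K/F}(B)=\theta+D\in H^3(F)/D$.

By (3) and Lemma 4, this class does not depend on $\theta$, $\varphi$ or $s$. It is compatible with extensions of $F$ over which $K$ remains a field. It is killed by 2, because $2\theta_E=0$. If $Q$ is split, it is the class of $e_3(s_*\varphi)$ for an Albert form $\varphi$ of $B$, which is the definition in [B, BCL].

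Lemma 4 and (3) also show that $\delta_{K/F}(B)=0$ if and only if $e_3(s_*(\lambda\varphi)_E)=0$ for some $\lambda\in K^\times$. A 12-dimensional form in $I_q^4$ is hyperbolic, by the Arason–Pfister Hauptsatz. With (Q3), this gives
$$\delta_{K/F}(B)=0\iff s_*(\lambda\varphi)\text{ is hyperbolic for some }\lambda\in K^\times.\tag{4}$$

### 5.3. Descent of forms

Let $\chi$ be a form on $V=Q_K^n$, and let $W$ be a Lagrangian of $s_*\chi$. Put
$$r(W)=\tfrac12\dim_K\ker(W\otimes_FK\to V).$$
The kernel is a $Q_K$-module. So $r(W)$ is an integer, and it is even if $Q_K$ is a division algebra.

**Lemma 6.** *Let $F$ be infinite. Suppose that $K/F$ is separable, or that $r(W)$ is even, or that $Q$ is split. Then $\chi\cong(\chi_0)_K$ for a form $\chi_0$ on $Q^n$.*

*Proof.* Call a Lagrangian $W'$ of $s_*\chi$ *good* if $W'\otimes_FK\to V$ is bijective. This is an open condition on the variety of Lagrangians.

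A good Lagrangian defined over $F$ gives the descent. To see this, choose $\omega\in K$ with $s(\omega)=1$. Write the restriction to $W'$ of a representative of $\chi$ as $k_0+\omega k_1$, where $k_0,k_1$ have values in $Q$. Then $k_1$ has the shape $m+m^*$, so $\chi$ is extended from the class of $k_0$.

Over $\bar F$ we apply Morita equivalence. The Lagrangians become the $2n$-dimensional totally isotropic subspaces of a quadratic space of dimension $4n$. They form two components. Two of them lie in the same component exactly when their intersection has even dimension. A component containing an $F$-point is a projective homogeneous $F$-variety with a rational point, so its $F$-points are dense. It thus suffices to find a good $\bar F$-point in a component that has an $F$-point.

Suppose $K/F$ is separable. Over $\bar F$ the transfer is, up to a scalar, $\chi_1\perp-\chi_2$, where $\chi_1,\chi_2$ are the two conjugates of $\chi$. The graph of an isometry $\chi_1\to\chi_2$ is a good Lagrangian. Composing the isometry with a reflection changes the component. So both components contain good points.

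Suppose $K/F$ is inseparable. Then $K\otimes_F\bar F=\bar F[\varepsilon]$ with $\varepsilon^2=0$. Over this ring $\chi$ is hyperbolic, so it is extended from a form on an $\bar F$-space $V_0$ of dimension $2n$. Both $V_0$ and $\varepsilon V_0$ are Lagrangians of the transfer. They meet in zero, so they lie in the same component, and $V_0$ is good. If $Q$ is split, both components have $F$-points and we are done.

In general, the cokernel of $W\otimes_FK\to V$ has $K$-dimension $2r(W)$. After scalar extension and Morita equivalence, it becomes a free $\bar F[\varepsilon]$-module of rank $r(W)$. Let $\bar W$ be the subspace corresponding to $W$. Reducing modulo $\varepsilon$ shows that the projection $\bar W\to V_0$ has cokernel of dimension $r(W)$. Hence $\dim(\bar W\cap\varepsilon V_0)=r(W)$. If $r(W)$ is even, then $W$ lies in the component of $V_0$, as required. ∎

### 5.4. Proof of Theorem B

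Only the descent criterion remains. Suppose $B\cong(B_0)_K$, and take $a=[B_0]$. By (Q1), the index of $2a$ divides 6. It is a power of 2, so $B$ is admissible. We may take $\varphi=(\varphi_0)_K$, where $\varphi_0$ corresponds to $B_0$. Then $Q^3\subset Q_K^3$ is a Lagrangian of $s_*\varphi$, and $\delta_{K/F}(B)=0$ by (4).

Conversely, let $B$ be admissible with $\delta_{K/F}(B)=0$. If $F$ is finite then $B$ is split, so assume $F$ is infinite. By (4), we may scale $\varphi$ so that $s_*\varphi$ has a Lagrangian $W$.

*The form $\varphi$ descends.* Lemma 6 applies unless $K/F$ is inseparable, $Q$ is not split and $r(W)$ is odd. We show that this case cannot occur.

In that case $Q_K$ is split. Let $\mathbb H$ be the form on $Q_K^1$ corresponding to the hyperbolic plane, and let $W_1$ be a Lagrangian of $\mathbb H$. Then $W_1$ is also a Lagrangian of $s_*\mathbb H$, with $r(W_1)=1$. So $r(W\oplus W_1)$ is even, and by Lemma 6 the form $\varphi\perp\mathbb H$ descends to a form $\chi_0$ on $Q^4$.

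The discriminant of $\chi_0$ is trivial, since it becomes trivial over the purely inseparable extension $K$. A Clifford component $C_+$ of $\chi_0$ satisfies $[C_+]_K=[B]$, so we may take $a=[C_+]$. Then (Q2) gives $[Q]=2a=0$, a contradiction.

*The algebra $B$ descends.* Write $\varphi\cong(\varphi_0)_K$, and let $C$ be the Clifford algebra of $\varphi_0$. Then $C\otimes_FK\cong B\times B^{\rm op}$. If $\varphi_0$ has trivial discriminant, one of the two factors of $C$ is a descent of $B$.

Otherwise the centre of $C$ is a separable quadratic field extension of $F$ that is split by $K$. So it is isomorphic to $K$, and $C$ is isomorphic to $B$ or $B^{\rm op}$. In degree 6 the canonical involution of $C$ is unitary [KMRT, (8.12)]. Hence $[Q]=2a=\operatorname{cor}_{K/F}[B]=0$, and $\varphi_0$ is an ordinary quadratic form with discriminant algebra $K$. We correct its discriminant as in [B, BCL]:

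- if $\operatorname{char}F\neq2$ and $K=F(\sqrt d)$, multiply one diagonal entry by $d$;
- if $\operatorname{char}F=2$ and $K=F(\wp^{-1}(d))$, replace one summand $b[1,e]$ by $b[1,e+d]$.

This leaves $(\varphi_0)_K$ unchanged and makes the discriminant trivial. So $B$ descends. ∎

### 5.5. Proof of Corollary D

Let $d=[L:F]$, and let $a'\in\operatorname{Br}L$ be the class of a descent of $B_{KL}$. Put $a=d\operatorname{cor}_{L/F}(a')$. Then $a_K=d^2[B]=[B]$, since $4[B]=0$. The class $2a$ has 2-power order, and $2a_L=2a'$ has index at most 2. As $d$ is odd, $\operatorname{ind}(2a)\le2$. So $B$ is admissible.

Let $\theta$ represent $\delta_{K/F}(B)$. By Theorem B over $L$, we have $\theta_L=(N_{KL/L}\lambda)\cdot a_L$ for some $\lambda\in(KL)^\times$. Corestriction gives
$$d\theta=(N_{K/F}N_{KL/K}\lambda)\cdot a\in D.$$
Since $2\theta\in D$ and $d$ is odd, $\delta_{K/F}(B)=0$. By Theorem B, $B$ descends to $F$. ∎
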